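\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmq}[prop]{Remark}
\newcommand{\br}{\mathop\mathrm{Br}\nolimits}
\newcommand{\bP}{{\mathbb P}}

\begin{document}
\title{Remarks on zero-cycles on Poonen's threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em R\'esum\'e}: On simplifie la preuve du th\'eor\`eme de
Colliot-Th\'el\`ene sur les points ferm\'es des solides de Poonen.
Une \'equation explicite de degr\'e 5 remplace le recours \`a
l'arithm\'etique des intersections de deux quadriques.

\smallskip

{\em Summary}: We simplify the proof of Colliot-Th\'el\`ene's theorem on
closed points of Poonen's threefolds. An explicit equation of degree 5
replaces the appeal to the arithmetic of intersections of two quadrics.

\bigskip

{\em Keywords}: closed points, zero-cycles, Ch\^atelet surfaces, Hilbert symbols.

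MSC: 14G05, 14G12, 11G35.

\section{Introduction}

Let $k$ be a number field. Poonen's threefolds \cite{Poonen} are families
$X\to C$ of Ch\^atelet surfaces over a curve. They have no rational point,
and the \'etale Brauer--Manin obstruction does not account for this.
Colliot-Th\'el\`ene \cite{CT} proved that, if $C$ has genus $g$, then $X$ has
a point over an extension of degree $n$ for every $n\geq 2g+1$. Hence $X$ has
a zero-cycle of degree 1.

He finds a fibre $y^2-az^2=Q(x)$ which is everywhere locally soluble and has
$Q$ irreducible. He then quotes the Hasse principle for such surfaces, due to
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite[Thm.~8.11]{CSS}. Most
of the difficulty lies in that theorem, which is proved there by descent and
a study of intersections of two quadrics. The later treatments of zero-cycles
on $X$ go through general fibration theorems \cite{Liang,Wittenberg,HW}.

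The proof in this note quotes no theorem on the arithmetic of surfaces. Its
global inputs are Hilbert's irreducibility theorem and two textbook facts on
quadratic extensions. The main point is that the required Hasse principle
follows quickly from the equation
$$N^2(\xi-\theta)\,Q(\theta)=R(\theta)$$
of degree 5 in $\theta$, where $R$ is a suitable polynomial prime to $Q$. At
the good places, a B\'ezout relation makes $Q(\theta)$ a unit times a square.
At the bad places, $N$ is large, so $\theta$ is near $\xi$ or near a root of
$Q$. Thus $Q(\theta)$ is a norm everywhere locally, and we obtain a point of
odd degree. Division of polynomials then lowers the degree to 1.

The choice of the fibre also becomes easier. One rational function on $C$
replaces the projective embedding and the incidence varieties of \cite{CT}.
The Lang--Weil estimates are replaced by the fact that a quartic has at most
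four roots. The theorem is obtained for all $n\geq\max(2g,1)$.

Several of the ideas are borrowed. The plan of specializing near a divisor
$nP$ is that of \cite{CT}. Mapping $C$ to $\bP^1$ is a usual step in the study
of zero-cycles (see \cite{Liang,Wittenberg}), and the count of roots appears in
\cite[Lemma~3.1]{Viray}. Proving the Hasse principle for conic bundles by way
of zero-cycles is Salberger's method \cite{Sal88,Sal89}. The passage from odd
degree to degree 1 is a case of a theorem of Colliot-Th\'el\`ene and Coray
\cite{CTC}, which we prove by Springer's argument \cite{Springer}. Our choice
of $R$ amounts to the choice of a torsor in descent theory. Points of degree 5
are also provided by \cite[Thm.~4.8]{Wittenberg} and \cite[Thm.~3.1]{CVG},
through Salberger's device, which uses a form of Dirichlet's theorem on primes
and a reciprocity argument at the new primes. Harpaz and Wittenberg \cite{HW}
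showed how to replace these by strong approximation and arithmetic duality.
What is offered here is the explicit equation above, for which no new prime
has to be examined.

Section 2 fixes the notation. Section 3, which can be read on its own, proves
the Hasse principle for the fibres with irreducible quartic. Section 4 proves
the theorem.

\section{The varieties}

Fix $a\in k^*$. If $L$ is a field containing $k$, a {\em norm in $L$} will mean
a {\em nonzero} element of the form $y^2-az^2$ with $y,z\in L$. The norms form
a group which contains $L^{*2}$, and which equals $L^*$ if $a\in L^{*2}$.

We work in the setting of \cite{CT}, where $a$ is not a square in $k$. The
smooth projective threefold $V$ is a conic bundle over $\bP^1\times\bP^1$, with
coordinates $(w,x)$. It degenerates along a smooth, geometrically integral
curve $Z_1$. The projection $w:Z_1\to\bP^1$ is finite and is unramified over
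$\infty=(1:0)$, and the fibre $V_\infty$ is a smooth, geometrically integral
surface. Over $k(w)$, the conic bundle has an affine equation
$y^2-az^2=q(w,x)$, where $q$ is separable of degree 4 in $x$. The zeros of $q$
therefore form the generic fibre of $Z_1\to\bP^1$.

Let $C$ be a smooth, projective, geometrically integral curve of genus $g$.
Let $\gamma:C\to\bP^1$ be a finite morphism having no branch point in common
with $Z_1\to\bP^1$. Put
$$X=C\times_{\bP^1}V,\qquad Z=C\times_{\bP^1}Z_1 .$$
The curve $Z$ is geometrically integral, as Poonen observed. Indeed, over
$\overline k$, a common subcover of $Z_1$ and of the Galois closure of $C$ is
unramified over $\bP^1$, hence trivial. So $\overline k(C)$ and
$\overline k(Z_1)$ are linearly disjoint over $\overline k(w)$. This suffices,
since $Z$ is flat over $C$.

Let $F(s_0,s_1;x_0,x_1)$ be an equation of $Z_1$, of bidegree $(d,4)$. After
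multiplying $F$ by a constant, we have:

\medskip

$(*)$ {\em The integer $d$ is even. For any field $L\supset k$, the conic of
$V$ above an $L$-point outside $Z_1$ has an $L$-point if and only if the value
of $F$ there is a norm in $L$.}

\medskip

For Poonen's examples this holds by construction, with $d=2$. In general it is
a routine computation of residues. Let $U$ be the complement of $Z_1$ and let
$\beta\in\br U\subset\br k(U)$ be the class of the conic bundle. Write
$q=h(w)F(w,1;x,1)$ with $h\in k(w)^*$. Since $\beta=(a,q)$ is unramified on
$U$, the class $(a,h)$ is unramified on the affine line. It is therefore
constant, equal to $(a,h(w_0))$ for a general $w_0\in k$. Multiplying $F$ by
$h(w_0)$, we get $\beta=(a,F(w,1;x,1))$. The residue $a^d$ along $w=\infty$
must be trivial, so $d$ is even. Then $(a,F)$ is defined on all of $U$ and
equals $\beta$, which gives $(*)$.

\section{Their fibres}

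In this section $k$ is any number field and $a$ is any element of $k^*$.

Over a local field, the norms form an open subgroup, the kernel of the Hilbert
symbol $(a,\cdot)$. If the field is nonarchimedean and $2a$ is a unit, every
unit is a norm. We say that $b\in\overline{k_v}$ is {\em close to $1$} if
$|b-1|_v<\min(1,|4|_v)$. Such a $b$ is a square in $k_v(b)$.

We use two classical facts on a number field $K\supset k$
\cite[\S\S 65, 71]{OMeara}.

\smallskip

(A) An element of $K^*$ which is a norm in every completion $K_u$ is a norm in
$K$.

\smallskip

(B) Let $b_u\in K_u^*$ be given for all places $u$, with $(a,b_u)_u=1$ for
almost all $u$. There exists $\lambda\in K^*$ with $(a,\lambda)_u=(a,b_u)_u$
for all $u$ if and only if $\prod_u(a,b_u)_u=1$.

\smallskip

The next statement is the Hasse principle of \cite[Thm.~8.11]{CSS} for an
irreducible quartic. We prove it directly.

\begin{prop}\label{hasse}
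Let $Q\in k[x]$ be irreducible of degree $4$, with leading coefficient $c$.
Suppose that for each place $v$ there is $x_v\in k_v$ such that $Q(x_v)$ is a
norm in $k_v$. Then either $c$ or some value $Q(x)$, $x\in k$, is a norm in $k$.
\end{prop}

\begin{proof}
{\em The polynomial $R$.} Let $K=k(\alpha)$, where $Q(\alpha)=0$. At the finite
places $v$ where $Q$ is integral and $2ac$ is a unit, take $x_v=\pi_v^{-2}$,
with $\pi_v$ a uniformizer. Then $Q(x_v)\in k_v$ and $x_v-\alpha\in K_u$, for
$u\mid v$, are units times squares, hence norms. The norm of $x-\alpha$ from
$K$ to $k$ is $Q(x)/c$. The projection formula for the Hilbert symbol and the
product formula give
$$\prod_v\prod_{u\mid v}(a,x_v-\alpha)_u=\prod_v\,(a,Q(x_v)/c)_v
=\prod_v\,(a,c)_v=1 .$$
By (B) there is $\lambda\in K^*$ such that $\lambda/(x_v-\alpha)$ is a norm in
$K_u$ for all $v$ and all $u\mid v$. Write $\lambda=R(\alpha)$ with
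$R\in k[x]$ of degree at most 3, and choose $A,B\in k[x]$ with $AQ+BR=1$.

\medskip

{\em A point of odd degree.} Choose an even integer $m\geq2$ such that the ring
$O=O_k[1/m]$ contains $a^{\pm1}$, $c^{\pm1}$ and the coefficients of
$Q,R,A,B$. Let $S$ consist of the archimedean places and the places dividing
$m$. By weak approximation, choose $\xi\in k$ so near the $x_v$, $v\in S$, that
\begin{equation}\label{xi}
Q(\xi)\text{ is a norm in }k_v,\qquad
\frac{R(\alpha)}{\xi-\alpha}\text{ is a norm in }K_u
\qquad(v\in S,\ u\mid v).
\end{equation}
Fix an integer $e\geq1$ with $e\xi\in O$, and put $N=e(m^j+m^{-j})$. Then
$N^2(\xi-x)$ lies in $O[x]$, and $|N|_v\to\infty$ for each $v\in S$ as
$j\to\infty$. The polynomial
$$G(x)=N^2(\xi-x)Q(x)-R(x)$$
has degree 5, so it has a root $\theta$ of odd degree over $k$. Put
$E=k(\theta)$. We claim that $Q(\theta)$ is a norm in $E$ if $j$ is large. By
(A), it is enough to check this in each completion $E_u=k_v(\theta)$.

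Suppose $v\notin S$. The relations $AQ+BR=1$ and $G(\theta)=0$ give
$$Q(\theta)\,\bigl(A(\theta)+N^2(\xi-\theta)B(\theta)\bigr)=1 .$$
If $\theta$ is integral at $u$, so are both factors, and $Q(\theta)$ is a unit.
If not, $Q(\theta)/\theta^4$ is a unit. In both cases $Q(\theta)$ is a norm in
$E_u$.

Suppose $v\in S$. As $j\to\infty$, the quintic $G/N^2$ tends to the fixed
separable quintic $(\xi-x)Q(x)$. So for large $j$, every root $\theta$ of $G$
in $\overline{k_v}$ is as near as we wish to a root $\rho$ of $(\xi-x)Q(x)$.
Then $\rho\in k_v(\theta)$: this is Krasner's lemma if $v$ is finite, and is
clear if $v$ is archimedean. If $\rho=\xi$, then $Q(\theta)/Q(\xi)$ is close
to 1. If $Q(\rho)=0$, then $\alpha\mapsto\rho$ identifies a completion of $K$
with $k_v(\rho)\subset E_u$, and the ratio of
$$N^2Q(\theta)=\frac{R(\theta)}{\xi-\theta}\qquad\text{to}\qquad
\frac{R(\rho)}{\xi-\rho}$$
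is close to 1. In both cases (\ref{xi}) shows that $Q(\theta)$ is a norm in
$E_u$. As $S$ is finite, the claim follows.

\medskip

{\em Lowering the degree.} Assume that $c$ is not a norm in $k$. In particular
$a$ is not a square. Among the $\theta$ of odd degree such that $Q(\theta)$ is
a norm in $k(\theta)$, take one of least degree $r$, and suppose $r\geq3$. Then
$\theta$ is a root of
$$H=y^2-az^2-Q$$
for some $y,z\in k[x]$ of degree less than $r$. Put
$\delta=\max(2,\deg y,\deg z)\leq r-1$. The degree of $H$ is exactly $2\delta$:
for $\delta>2$ because $a$ is not a square, and for $\delta=2$ because $c$ is
not a norm. The quotient of $H$ by the minimal polynomial of $\theta$ thus has
odd degree at most $r-2$. So $H$ has a root $\theta'$ of odd degree less than
$r$. The roots of $Q$ have degree 4, so $Q(\theta')\neq0$, and $Q(\theta')$ is
a norm in $k(\theta')$. This contradiction shows that $r=1$.
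\end{proof}

\section{Existence of zero-cycles of degree 1}

We use Hilbert's irreducibility theorem in the following standard form
(\cite{Ekedahl}, \cite[Prop.~3.2.1]{Harari}). Let $Y\to\bP^1$ be a finite
morphism from a geometrically integral $k$-curve, and let $S$ be a finite set
of places. Then the $t\in k$ whose fibre $Y_t$ is the spectrum of a field are
dense in $\prod_{v\in S}k_v$.

\begin{thm}
Let $k$ be a number field, and let $V$, $\gamma:C\to\bP^1$ and $X$ be as in
Section 2. Assume that

(i) $V_\infty(k_v)\neq\emptyset$ for every place $v$ of $k$;

(ii) $\gamma(P)=\infty$ for some $P\in C(k)$.

\noindent Then $X$ has a closed point of degree $n$ for every
$n\geq\max(2g,1)$. In particular, $X$ has a zero-cycle of degree $1$.
\end{thm}

\begin{proof}
By Riemann--Roch there is a function $f:C\to\bP^1$ with polar divisor $nP$.
Consider the $t\in k$ above which the fibre of the composite
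$Z\to C\stackrel{f}{\to}\bP^1$ is the spectrum of a field. For such a $t$, the
scheme $f^{-1}(t)$ is the spectrum of a subfield $L$, so it is a closed point
$M$ of degree $n$. Let $s\in L^2$ be homogeneous coordinates of $\gamma(M)$.
The fibre of $Z$ is cut out in $\bP^1_L$ by $F(s;x_0,x_1)$, so
$$Q(x)=F(s;x,1)\in L[x]$$
is irreducible of degree 4. Rescaling $s$ multiplies $Q$ by a square, since $d$
is even. We shall choose $t$ so that, in every completion $L_u$, some value of
$Q$ is a norm.

\medskip

The five coefficients of $F$, viewed as a quartic in $(x_0,x_1)$, are forms in
$(s_0,s_1)$. They have no common zero on $\bP^1$, because $Z_1\to\bP^1$ is
finite. Fix a finite set $S$ of places, containing the archimedean ones and
those dividing 6, such that for $v\notin S$ the element $a$ is a unit and these
forms are integral, with no common geometric zero modulo $v$. This set does not
depend on $t$.

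Let $u$ lie over $v\notin S$, and scale $s$ to be primitive at $u$. The
reduction of $Q$ is a nonzero polynomial of degree at most 4 over a field with
at least five elements. So some value of $Q$ is a unit, hence a norm in $L_u$.

\medskip

Now let $v\in S$. By (i) and the implicit function theorem, $V_\infty(k_v)$ is
Zariski dense in $V_\infty$. By $(*)$ there is thus $x_v\in k_v$ such that
$F(1,0;x_v,1)$ is a norm in $k_v$. Write $\gamma=(1:\tau)$, where
$\tau\in k(C)$ vanishes at $P$. Let $\Omega_v$ be the compositum of the finitely
many extensions of $k_v$ of degree at most $n$ in $\overline{k_v}$. On some
open neighbourhood $W_v$ of $P$ in $C(\Omega_v)$, the function $\tau$ is finite
and
$$F(1,\tau;x_v,1)\,/\,F(1,0;x_v,1)$$
is close to 1. On the compact complement of $W_v$, the function $f$ has no pole
and so is bounded. Hence, if $|t|_v$ is large, every $\Omega_v$-point of
$f^{-1}(t)$ lies in $W_v$. Each $L_u$ with $u\mid v$ embeds in $\Omega_v$, so
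$Q(x_v)$ is then a norm in $L_u$.

\medskip

By Hilbert's theorem we may take $|t|_v$ large for all $v\in S$ at once.
Proposition \ref{hasse}, applied over $L$, gives a point
$(x_0:x_1)\in\bP^1(L)$ such that $F(s;x_0,x_1)$ is a norm in $L$. By $(*)$, the
fibre $X_M$ has an $L$-point. This is a closed point of $X$ of degree $n$. The
difference of two such points, of degrees $n+1$ and $n$, is a zero-cycle of
degree 1.
\end{proof}

\begin{rmq}
The proof works for every $n\geq1$ such that $nP$ is the polar divisor of a
function. For $C=\bP^1$ it gives $X(k)\neq\emptyset$, as in \cite{CT}. For
$g=1$ it gives every degree $n\geq2$, and Poonen's examples show that $n=1$
must be excluded.
\end{rmq}

\begin{rmq}
For a reducible separable $Q$, the construction of $R$ in Proposition
\ref{hasse} would need one product relation for each irreducible factor,
whereas reciprocity supplies only the product of these relations. This is why
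the argument gives no rational point on Poonen's fibre $V_\infty$.
\end{rmq}

\end{document}
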